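\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Ext}{Ext}

\title{Homotopy nilpotency classes of Lie groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 16pt

\maketitle

\begin{abstract}
At every prime $p$, the homotopy nilpotency class of a $p$-localized simple compact Lie group is shown to grow at least linearly with the rank. In particular the classes of $\SU(n)$ and $\Sp(n)$, which are finite by a theorem of Hopkins, tend to infinity. For $p\ge5$ the growth sets in when $n$ is of order $p^2$: the class of $\SU(n)_{(p)}$ is at most $3$ for $n\le p(p-1)/3$, and at least $p$ for $n\ge p(p-1)$.
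\end{abstract}

\section{Introduction and statement of the result}

Let $X$ be a connected loop space. The pointwise commutator of maps $\alpha\colon A\to X$ and $\beta\colon B\to X$ defines their Samelson product
$$\langle\alpha,\beta\rangle\colon A\wedge B\to X.$$
The homotopy nilpotency class $\nil X$ of Berstein and Ganea \cite{BG} is the least $k$ for which all $(k+1)$-fold iterated Samelson products in $X$ vanish, and it is $\infty$ if there is no such $k$. Equivalently, it is the supremum of the nilpotency classes of the groups $[A,X]$. Thus $\nil X\le1$ means that $X$ is homotopy commutative. We study this number for Lie groups and their localizations.

A connected finite loop space, for instance a compact connected Lie group $G$, is rationally a product $S^{2n_1-1}\times\cdots\times S^{2n_\ell-1}$ with $n_1\le\cdots\le n_\ell$. Our results are stated in terms of the last entry $n_\ell$ of this sequence, the type. For the simple groups it is as follows.
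\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l||l|l}
\hline
$G$&$n_\ell$&$G$&$n_\ell$\\\hline
$\SU(n)$&$n$&$\mathrm{G}_2$&$6$\\
$\Sp(n),\ \Spin(2n+1)$&$2n$&$\mathrm{F}_4,\ \mathrm{E}_6$&$12$\\
$\Spin(2n)$&$2n-2$&$\mathrm{E}_7$&$18$\\
&&$\mathrm{E}_8$&$30$\\\hline
\end{tabular}
\end{center}
By Hubbuck's torus theorem \cite{Hu}, a homotopy commutative connected finite loop space has the homotopy type of a torus. McGibbon \cite{Mc} proved that, with two exceptions, a simply connected simple $G$ is homotopy commutative at $p$ exactly when $p>2n_\ell$. At the other extreme, it is known when the class is finite.

\begin{theorem}[Hopkins \cite{Ho}, Rao \cite{Rao}]
\label{HR}
A compact connected Lie group $G$ satisfies $\nil G_{(p)}<\infty$ if and only if $H_*(G;\Z)$ has no $p$-torsion.
\end{theorem}

The finiteness comes from the nilpotence theorem \cite{DHS}, and its proof does not give the value of the class. Kaji and Kishimoto \cite{KK} posed the problem of finding this value, and it has been found when $p$ is large compared with the rank. The calculations rest on Samelson products of the sphere factors of $G_{(p)}$. These were studied by Bott \cite{B} for the classical groups, and Hasui, Kishimoto and Ohsita \cite{HKO} decided their triviality in the $p$-regular exceptional groups. The values obtained are all small.

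\begin{theorem}[Kaji and Kishimoto \cite{KK}, Kishimoto \cite{K}]
\label{known}
Let $G$ be a simply connected simple compact Lie group. If $p\ge n_\ell$, or if $G=\SU(n)$ with $p\ge7$ and $n<2p$, then $\nil G_{(p)}\le3$.
\end{theorem}

\begin{remark}
The exact class is determined in these papers. Theriault \cite{Th} treats most quasi-$p$-regular exceptional groups, and finds class $2$. Hamanaka, Kishimoto and Kono \cite{HKK} obtain groups $[G,G]$ of arbitrarily large class with $G=\mathrm{PU}(p)$, but these Lie groups have torsion in homology and so are not homotopy nilpotent.
\end{remark}

As far as we know, even the following question has been open, both integrally and at each prime.

\begin{question}
Is the homotopy nilpotency class of $\SU(n)$ bounded as $n\to\infty$?
\end{question}

We answer it by a linear lower bound, valid for all compact connected Lie groups at all primes.

\begin{theorem}
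\label{main}
For every compact connected Lie group $G$ and every prime $p$,
$$\nil G_{(p)}\ge\Bigl\lfloor\frac{n_\ell}{5p^3}\Bigr\rfloor.$$
Moreover $\nil\SU(n)_{(p)}\ge\lfloor n/(p^3+p^2)\rfloor$, and so $\nil\SU(n)\ge\lfloor n/12\rfloor$.
\end{theorem}

Thus, for given $p$ and $k$, only finitely many simple compact Lie groups have class at most $k$ at $p$. We also obtain an analogue of the torus theorem for every nilpotency class.

\begin{corollary}
\label{loop}
A connected finite loop space of homotopy nilpotency class at most $k$ has $n_\ell<40(k+1)$.
\end{corollary}

Our second theorem locates the beginning of the growth, up to a factor of $3$. Its first half extends the bound of Theorem \ref{known} from a range linear in $p$ to a range quadratic in $p$.

\begin{theorem}
\label{threshold}
Let $p\ge5$, and let $G$ be $\SU(n)$, $\Sp(n)$ or $\Spin(2n+1)$.
\begin{enumerate}
\item If $n_\ell\le p(p-1)/3$, then $\nil G_{(p)}\le3$.
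\item If $n_\ell\ge p(p-1)$, then $\nil G_{(p)}\ge p$.
\end{enumerate}
\end{theorem}

In particular, $5p^3$ in Theorem \ref{main} cannot be replaced by a function that is $o(p^2)$. We prove no upper bound for large $n$, so we do not decide whether the growth is exactly linear.

In \S2 we show that long Samelson products in $\U(n)$ and $\Sp(n)$ are detected by products in the homotopy of a ring spectrum. This uses the relation between relative Samelson products and the $J$-homomorphism, which goes back to James \cite{J}. Testing commutators in generalized homology is also the method of \cite{Ho,Rao}. We then exhibit nonzero products in the Thom spectra of Mahowald \cite{Ma} and of Mahowald, Ravenel and Shick \cite{MRS}. The factors are analogues of the classes that occur in the proof of the nilpotence theorem, and the role of $\mathcal{P}^1$ in \cite{KK,HKO} is taken by a Milnor operation whose degree is comparable with $n$. In \S3 we deduce the results stated above.

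\section{Iterated Samelson products in $\U(n)$ and $\Sp(n)$}

\subsection{Reduction}

Throughout, $R$ is a connective $p$-local associative ring spectrum, not assumed commutative. Homology is reduced, and ordinary homology has coefficients in $\Z/p$ unless others are shown.

Let $\K$ be $\C$ or $\HH$, and put $e=\dim_{\mathbb{R}}\K$. Accordingly, let $G_n$ be $\U(n)$ or $\Sp(n)$, and let $G_n'$ be $\SU(n)$ or $\Sp(n)$. Write $L$ for the canonical line bundle over $P^t=\K P^t$. The quasi-projective space $Q_n\subset G_n$ has, besides the base point, one cell of dimension $ei-1$ for each $1\le i\le n$. Put $A_n=Q_n$ if $\K=\HH$. If $\K=\C$, let $A_n$ be the summand $\Sigma\C P^{n-1}$ of $Q_n\simeq S^1\vee\Sigma\C P^{n-1}$. Let $a\colon A_n\to G_n'\subset G_n$ be the canonical map, and let $\zeta$ be the $\K$-vector bundle over $\Sigma A_n$ with clutching function $a$. We use the following facts \cite{A,J,Mi}.
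\begin{itemize}
\item[(a)] The inclusion $Q_n/Q_r\to G_n/G_r$ has a stable left inverse. It is a homeomorphism if $n=r+1$.
\item[(b)] $Q_n/Q_r$ is Spanier--Whitehead dual to the suspension of the Thom spectrum $(P^{n-r-1})^{-nL}$.
\item[(c)] The Pontryagin ring of $G_n'$ is the exterior algebra on $H_*(A_n;\Z)$. The group $H^{ei}(\Sigma A_n;\Z)$ is generated by the $i$-th Chern or symplectic Pontryagin class of $\zeta$.
\end{itemize}

As a based $G_r$-space, the sphere $S=G_{r+1}/G_r$ is the one-point compactification of $\K^r\oplus\mathbb{R}^{e-1}$. Restricting the action $(A_r)_+\wedge S\to S$ to the stable summand $A_r$ of $(A_r)_+\simeq A_r\vee S^0$, we get a stable map
$$J\colon A_r\to S^0.$$
These maps are compatible as $r$ varies. The cofiber $C_J$ is the Thom spectrum of $\zeta$, with its Thom class placed in degree $0$.

\begin{lemma}
\label{formula}
For $r<n$, let $\pi\colon G_n\to W=G_n/G_r$ be the projection and let $\iota\colon S\to W$ be the inclusion. Let $u\colon Y\to G_n$ be a map from a suspension, and define
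$$\gamma_0=u,\qquad\gamma_k=\langle a,\gamma_{k-1}\rangle\colon A_r^{\wedge k}\wedge Y\to G_n.$$
If $z\in R_*(A_r)$, $w\in R_*(Y)$ and $\rho,\theta\in\pi_*R$ satisfy $J_*z=\rho$ and $(\pi u)_*w=\iota_*\theta$, then
$$(\pi\gamma_k)_*(z\times\cdots\times z\times w)=\pm\iota_*(\rho^k\theta).$$
\end{lemma}

\begin{proof}
The action of $G_r$ on $W$ fixes the base point, so it gives a map $\mu\colon(A_r)_+\wedge W\to W$. Let $\bar\mu$ be its stable restriction to $A_r\wedge W$.

Take any map $v\colon Z\to G_n$ from a suspension. The composite of $\langle a,v\rangle$ with the collapse $(A_r)_+\wedge Z\to A_r\wedge Z$ is the pointwise quotient of the two maps
$$(s,t)\mapsto a(s)v(t)a(s)^{-1}\quad\text{and}\quad(s,t)\mapsto v(t).$$
Since $(A_r)_+\wedge Z$ is a suspension, this quotient is homotopic to their difference in the suspension coordinate, and such differences are preserved by composition with $\pi$. We have $\pi(gg'g^{-1})=g\pi(g')$ for $g\in G_r$. Hence the first map followed by $\pi$ is $\mu(1\wedge\pi v)$. The second map vanishes on the stable summand $A_r\wedge Z$. Therefore, as stable maps,
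$$\pi\langle a,v\rangle=\bar\mu(1\wedge\pi v).$$
Since $\iota$ is equivariant, we also have $\bar\mu(1\wedge\iota)=\iota(J\wedge1)$. The assertion follows by induction on $k$ from the naturality of external products.
\end{proof}

We now produce classes to which Lemma \ref{formula} applies. Let $x\in H^e(P^\infty;\pi_0R)$ be the Euler class of $L$. We say that $R$ has \emph{first obstruction} $(l,\theta)$ if, in the Atiyah--Hirzebruch spectral sequence for $R^*(P^\infty)$, the class $x$ survives to $E_{el}$ and
$$d_{el}x=x^{l+1}\theta,\qquad 0\ne\theta\in\pi_{el-1}R.$$

\begin{lemma}
\label{cells}
Suppose that $R$ has first obstruction $(l,\theta)$ with $l\ge2$.
\begin{enumerate}
\item If $j-r\le l$, the Atiyah--Hirzebruch spectral sequence for $R_*(Q_j/Q_r)$ collapses.
\item If $j-r=l+1$, there is $\beta\in R_{ej-1}(Q_j/Q_{r+1})$ whose boundary in $R_{ej-2}(Q_{r+1}/Q_r)=\pi_{el-1}R$ is $\pm j\theta$.
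\item There is $z\in R_{el-1}(A_l)$ with $J_*z=\pm l\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(P^\infty)^{\wedge N}$ is the Thom space of a sum of $N$ line bundles, with Thom class $x_1\cdots x_N$. Integral classes of even degree are central in the $E_2$-term. So the Leibniz rule shows that all differentials before $d_{el}$ vanish for this space, and that
$$d_{el}(x_1\cdots x_N)=(x_1^l+\cdots+x_N^l)\,x_1\cdots x_N\,\theta.$$
The $E_2$-term for the universal Thom space over $BG_N$ injects into this $E_2$-term. By induction on the page, its differentials before $d_{el}$ vanish as well. By naturality, the Thom class $U$ of any virtual $\K$-bundle $\eta$ over a finite complex survives to $E_{el}$, and
\begin{equation}
\label{Thom}
d_{el}U=s_l(\eta)\,U\theta,
\end{equation}
where $s_l(\eta)$ is the $l$-th power sum of the formal roots of $\eta$.

The spectral sequence for $(P^t)^{-jL}$ is a module over that for $P^t_+$, and its $E_2$-term is generated by $U$. Hence it has no differential before $d_{el}$, and $d_{el}U=-jx^lU\theta$. If $t<l$, there is no room for any further differential. Dualizing by (b), we obtain (1) and (2).

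By (c) and Newton's formula, $s_l(\zeta)$ is $\pm l$ times a generator of $H^{el}(\Sigma A_l;\Z)$. So \eqref{Thom} for $C_J$ says that the composite of $J\colon A_l\to S^0$ with the unit of $R$ factors as
$$A_l\xrightarrow{\rm pinch}S^{el-1}\xrightarrow{\pm l\theta}R.$$
By (1) with $(j,r)=(l,0)$, there is $z\in R_{el-1}(A_l)$ which the pinch map sends to $1$. This proves (3).
\end{proof}

\begin{proposition}
\label{criterion}
Suppose that $R$ has first obstruction $(l,\theta)$ with $2\le l\le n/2$. If $\rho$ lies in the image of $J_*\colon R_*(A_{n-l})\to\pi_*R$ and $\rho^k\theta\ne0$, then $\nil(G_n')_{(p)}\ge k+1$.
\end{proposition}

\begin{proof}
Choose $j\in\{n+1,n+2\}$ prime to $p$, and put $r=j-l-1$. Then $l\le n-l\le r<n$. The complex $Q_j/Q_n$ is a sphere, or a two-cell complex whose attaching map is in the stable range. So we can write $Q_j/Q_n\simeq\Sigma Y$, where $Y$ is a simply connected suspension of dimension $ej-2$.

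The stable boundary map $Y\to Q_n/Q_r$ becomes trivial in $Q_j/Q_r$. Both of these spaces are $(e(r+1)-2)$-connected, and $\dim Y\le2(e(r+1)-2)$ because $j\le2r+1$. By the Freudenthal theorem, the boundary map is represented by a map of spaces $\phi\colon Y\to Q_n/Q_r$ which is null homotopic in $Q_j/Q_r$.

Consider the homotopy fibration
$$G_n\xrightarrow{\pi}W\to BG_r,\qquad W=G_n/G_r.$$
Its second map factors through $G_j/G_r$, where $\phi$ is null homotopic. Hence there is $u\colon Y\to G_n$ such that $\pi u$ is homotopic to $\phi$ followed by the inclusion $Q_n/Q_r\to W$. Let $w\in R_*(Y)$ correspond to the image in $R_*(Q_j/Q_n)$ of the class $\beta$ of Lemma \ref{cells}(2). The naturality of boundary maps gives $(\pi u)_*w=\pm\iota_*(j\theta)$.

Since $r\ge n-l$, we have $\rho=J_*z$ for some $z\in R_*(A_r)$. By Lemma \ref{formula}, the image of $(\pi\gamma_k)_*$ contains $\iota_*(j\rho^k\theta)$. Since $n-r\le l$, the map $\iota_*$ is injective by Lemma \ref{cells}(1) and (a). As $j$ is a unit in $\pi_0R$, it follows that the $(k+1)$-fold Samelson product $\gamma_k$ is nontrivial in $(G_n)_{(p)}$. Finally $a$ and $u$ factor through $G_n'$, because $Y$ is simply connected. So $\gamma_k$ is the image of a $(k+1)$-fold Samelson product in $G_n'$, which must be nontrivial at $p$.
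\end{proof}

\subsection{The ring spectra}

Fix $f\ge1$ and put $q=p^f$. If $p=2$, we assume $f\ge3$. From now on $R$ is the spectrum $y(f-1)$ of \cite{Ma} and \cite[\S3]{MRS}. It is the Thom spectrum of a loop map defined on $\Omega J_{p^{f-1}-1}S^2$, where $J_iS^2$ is the $i$-th stage of the James construction, and $y(0)=S^0_{(p)}$. We need only the following property. The spectrum $R$ is an $A_\infty$-ring with an $A_\infty$-map $R\to H\Z/p$, which identifies $H_*R$ with the sub-Hopf algebra
$$\Z/2[\xi_1,\ldots,\xi_{f-1}]\quad(p=2),\qquad\Z/p[\xi_1,\ldots,\xi_{f-1}]\otimes\Lambda(\tau_0,\ldots,\tau_{f-2})\quad(p\text{ odd})$$
of the dual Steenrod algebra. The quotient Hopf algebra is
$$\Gamma=\Z/2[\xi_f,\xi_{f+1},\ldots]\quad(p=2),\qquad\Gamma=\Z/p[\xi_f,\xi_{f+1},\ldots]\otimes\Lambda(\tau_{f-1},\tau_f,\ldots)\quad(p\text{ odd}).$$
By change of rings, the Adams spectral sequence for $R_*(X)$ has $E_2^{s,t}=\Ext_\Gamma^{s,t}(\Z/p,H_*X)$, which we abbreviate to $\Ext_\Gamma^{s,t}(H_*X)$. We call $t-s$ the stem. For $X=S^0$ the spectral sequence is multiplicative.

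By the May spectral sequence \cite[\S3.2]{Ra}, $\Ext_\Gamma(\Z/p)$ is a subquotient of the free graded commutative algebra on the following classes, where $j\ge0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$p$&class&$s$&stem\\\hline
$2$&$h_{i,j}\ (i\ge f)$&$1$&$2^j(2^i-1)-1$\\\hline
odd&$v_i\ (i\ge f-1)$&$1$&$2p^i-2$\\
&$h_{i,j}\ (i\ge f)$&$1$&$2p^j(p^i-1)-1$\\
&$b_{i,j}\ (i\ge f)$&$2$&$2p^{j+1}(p^i-1)-2$\\\hline
\end{tabular}
\end{center}
For $p=2$ this algebra is understood to be polynomial. Since $\xi_f$ is primitive in $\Gamma$, the cobar complex contains the cocycles
$$h_j=[\xi_f^{p^j}],\qquad b=\sum_{0<i<p}\frac1p\binom pi[\xi_f^i\,|\,\xi_f^{p-i}].$$
The Hopf algebra $\Gamma$ has the quotient $\overline\Gamma=\Z/2[\xi_f]/(\xi_f^8)$ for $p=2$, and $\overline\Gamma=\Z/p[\xi_f]/(\xi_f^p)$ for $p$ odd. We have
\begin{equation}
\label{bar}
\Ext_{\overline\Gamma}(\Z/2)=\Z/2[h_0,h_1,h_2],\qquad\Ext_{\overline\Gamma}(\Z/p)=\Lambda(h_0)\otimes\Z/p[b]\quad(p\text{ odd}).
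\end{equation}

We say that $\alpha\in\pi_*R$ is \emph{represented} by a permanent cycle $c\in E_2^{s,t}$ if $\alpha$ has filtration at least $s$ and its class in $E_\infty^{s,t}$ is a nonzero scalar multiple of the class of $c$. This class is allowed to be zero. Products are represented by products.

\subsection{Calculation of $\theta$ and $\rho$}

\begin{lemma}
\label{theta}
The ring spectrum $R$ has a first obstruction $(l,\theta)$, given by the following table. In the last case one of the two alternatives holds.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$p$&$\K$&$l$&$\theta$ is represented by\\\hline
odd&$\C,\HH$&$2(q-1)/e$&$h_0$\\\hline
$2$&$\C$&$q-1$&$h_1$\\\hline
$2$&$\HH$&$3q/4-1$&$h_0h_1$\\
&&$q-1$&$h_2$\\\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $\Theta$ be the Milnor basis element dual to $\xi_f$ if $p$ is odd, and dual to $\xi_f^e$ if $p=2$. Write its degree as $el_0$. Thus $l_0=2(q-1)/e$ for $p$ odd, and $l_0=q-1$ for $p=2$. In $H^*(P^\infty)$, the class $\Theta x$ is a nonzero multiple of $x^{l_0+1}$. On the other hand $\Theta$ annihilates $H^0R$.

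Suppose that $x$ survives to $E_{el_0}$, with $d_{el_0}x=x^{l_0+1}\theta$. Then the unit $S^e\to\Sigma^eR$ extends to a map $P^{l_0+1}\to\Sigma^eC_\theta$, where $C_\theta$ is the cofiber of $\theta\colon S^{el_0-1}\to R$. Hence $\Theta$ acts nontrivially on $H^0(C_\theta)$. So $\theta$ is nonzero and has Adams filtration $1$. The group $\Ext^{1,el_0}_\Gamma(\Z/p)$ is spanned by $h_0$, $h_1$ or $h_2$ in the respective cases, and this class represents $\theta$.

It remains to consider differentials $d_{el}x$ with $l<l_0$, whose coefficients lie in $\pi_{el-1}R$. For every $p$, the May generators show that $\pi_*R$ vanishes in odd degrees less than $2q-3$. This settles the first two cases. For $p=2$, the only monomials of odd stem less than $4q-5$ are $h_1$, $h_0h_1$ and $h_0^2h_1$. Their stems are $2q-3$, $3q-5$ and $4q-7$, and only the second is congruent to $3$ modulo $4$. So if $\K=\HH$ and $x$ supports a differential before $d_{4l_0}$, then $l=3q/4-1$ and $\theta$ is represented by $h_0h_1$.
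\end{proof}

For $p=2$, the integer $l$ is odd, and Lemma \ref{cells}(3) allows us to take $\rho=\theta$. For $p$ odd we have $h_0^2=0$, so we need a different element.

\begin{lemma}
\label{rho}
Let $p$ be odd. If $er\ge2(p-1)(q-1)$, then the image of $J_*\colon R_*(A_r)\to\pi_*R$ contains an element represented by $b$.
\end{lemma}

\begin{proof}
Put $m=q-1$ and $N=H_*(\Sigma A_r)$. There is an exact sequence of comodules
$$0\to\Z/p\to H_*C_J\to N\to0.$$
We first show that $b$ maps to zero in $\Ext_\Gamma(H_*C_J)$.

Let $\Theta$ be the Milnor basis element dual to $\xi_f$. It is a derivation which raises classes of degree $2$ to their $q$-th powers. Regard $\zeta$ as a complex bundle, and let $s_i$ now denote the power sums of its Chern roots. Then $\Theta U=s_mU$ and $\Theta s_i=is_{i+m}$. Products vanish in the cohomology of $\Sigma A_r$, so
$$\Theta^{p-1}U=(p-2)!\,m^{p-2}s_{(p-1)m}U=\pm(p-1)!\,m^{p-1}c_{(p-1)m}(\zeta)U.$$
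This is nonzero by (c) and the assumption on $r$.

Choose $c\in H_{2(p-1)m}(C_J)$ on which $\Theta^{p-1}U$ is nonzero. Since $C_J$ has only even cells, no $\tau_i$ occurs in its coaction. By degree, the $\Gamma$-coaction on $c$ is therefore $\sum_{i<p}\xi_f^i\otimes c^{(i)}$, and $c^{(p-1)}$ is a nonzero multiple of the bottom class. Let $K\subset\Gamma$ be the subcomodule spanned by $1,\xi_f,\ldots,\xi_f^{p-1}$. By coassociativity, $\binom{p-1}{i}\xi_f^{p-1-i}\mapsto c^{(i)}$ defines a comodule map $K\to H_*C_J$, which sends $1$ to $c^{(p-1)}$. In the cobar complex with coefficients in $K$, the cocycle $b$ is, up to sign, the coboundary of $\sum_{0<i<p}\frac1p\binom pi[\xi_f^i]\xi_f^{p-i}$. Hence $b$ vanishes in $\Ext_\Gamma(H_*C_J)$. Thus $b=\delta\bar z$ for some $\bar z\in\Ext_\Gamma^{1,2pm}(N)$, where $\delta$ is the connecting homomorphism.

We next show that $\bar z$ is a permanent cycle. Its differentials land in stem $2pm-2$. Put $\Pi=\Z/p[\xi_f,\xi_{f+1},\ldots]$ and $\Lambda=\Lambda(\tau_{f-1},\tau_f,\ldots)$, and consider the Cartan--Eilenberg spectral sequence
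$$\Ext_\Pi^i(\Ext_\Lambda(N))\Longrightarrow\Ext_\Gamma(N).$$
The comodule $\Ext_\Lambda(N)=\Z/p[v_{f-1},v_f,\ldots]\otimes N$ lies in positive even stems, and it is filtered by trivial $\Pi$-comodules. The stems of $\Ext^i_\Pi(\Z/p)$ have the parity of $i$, and they are at least $2pm-2$ if $i\ge2$. So only $i=0$ contributes to stem $2pm-2$, and the restriction $\Ext_\Gamma(N)\to\Ext_\Lambda(N)$ is injective in this stem.

This restriction factors through the map of $E_2$-terms induced by
$$R\wedge\Sigma A_r\to R\wedge BP\wedge\Sigma A_r.$$
Indeed, $H_*BP=\Z/p[\xi_1,\xi_2,\ldots]$ maps onto $\Pi$, and $\Ext_\Gamma(\Pi\otimes N)=\Ext_\Lambda(N)$. By the Milnor--Moore theorem, $H_*BP$ is a direct sum of even suspensions of $\Pi$ as a $\Gamma$-comodule. So the Adams spectral sequence for $R\wedge BP\wedge\Sigma A_r$ lies in even stems and collapses. Any class of $E_2$ representing a differential on $\bar z$ therefore maps to zero there, and is itself zero by the injectivity just proved.

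Thus $\bar z$ represents some $z\in R_{2pm-2}(A_r)$. This group is finite, so no completion is needed. By the geometric boundary theorem \cite[Theorem 2.3.4]{Ra}, the element $J_*z$ is represented by $\delta\bar z=b$.
\end{proof}

\subsection{Nonvanishing of products}

The internal degrees of $\Gamma$ cluster near multiples of $|\xi_f|$, apart from the generator $\tau_{f-1}$. This leaves no room for differentials to hit the products we need.

\begin{proposition}
\label{sparse}
An element $\alpha\in\pi_*R$ is nonzero in each of the following cases.
\begin{enumerate}
\item $p=2$, and $\alpha$ is represented by a monomial in $h_0,h_1,h_2$ of bidegree $(s,(q-1)\omega)$ with $\omega+s\le q+1$.
\item $p$ is odd, $f\ge2$, and $\alpha$ is represented by $b^kh_0$ with $(p+1)k\le q-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The monomial is nonzero in $E_2$ by \eqref{bar}, so it suffices to show that no differential hits it. Give $\xi_i$ the weight $2^{i-f}$. A monomial of weight $\omega'\ge1$ in the cobar complex of $\Gamma$ has internal degree between $(q-1)\omega'$ and $q\omega'-1$. A differential into bidegree $(s,(q-1)\omega)$ has length between $2$ and $s$. Hence the internal degree $t'$ of its source satisfies
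$$0<(q-1)\omega-s+1\le t'<(q-1)\omega.$$
If the cobar complex is nonzero in degree $t'$, it contains a monomial of this degree, whose weight must be at most $\omega-1$. Then $(q-1)\omega-s+1\le q(\omega-1)-1$. That is, $\omega+s\ge q+2$, contrary to the assumption.

(2) We first remove $\tau_{f-1}$. Let $\overline H$ be the cofiber of the $R$-module map $R\to H\Z/p$. Its lowest homology class is $\tau_{f-1}$, in degree $d=2p^{f-1}-1$. By the Hurewicz theorem this class is spherical, so it gives an $R$-module map $\Sigma^dR\to\overline H$. Let $M$ be the homotopy pullback of $H\Z/p\to\overline H$ along this map. Then $R\to H\Z/p$ factors through $M$, and $H_*M$ is identified with the sub-Hopf algebra $H_*R\oplus H_*R\cdot\tau_{f-1}$ of the dual Steenrod algebra. Hence the Adams $E_2$-term of $M$ is $\Ext_{\Gamma'}(\Z/p)$, where $\Gamma'=\Gamma/(\tau_{f-1})$. The image of $b^kh_0$ there is nonzero by \eqref{bar}.

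Give $\xi_i$ and $\tau_i$ the weight $p^{i-f}$ for $i\ge f$. A monomial of weight $\omega'\ge1$ in the cobar complex of $\Gamma'$ has internal degree between $2(q-1)\omega'$ and $2q\omega'-1$. The class $b^kh_0$ has bidegree $(s,2(q-1)\omega)$ with $s=2k+1$ and $\omega=pk+1$. As in (1), a differential can hit it only if
$$2(q-1)\omega-s+1\le2q(\omega-1)-1.$$
This inequality implies $(p+1)k\ge q$. So the image of $\alpha$ in $\pi_*M$ is nonzero.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{threshold}}

The group $G_n'$ has $n_\ell=en/2$. A noncontractible loop space has class at least $1$, so lower bounds not exceeding $1$ need no proof.

\subsection{The case of $\SU(n)$ and $\Sp(n)$ at odd primes}

Suppose that $q=p^f$ satisfies
\begin{equation}
\label{range}
p(q-1)\le n_\ell,
\end{equation}
and put $l=2(q-1)/e$. Then $pl\le n$, so $l\le n/2$ and $e(n-l)\ge2(p-1)(q-1)$. By Lemma \ref{theta}, the spectrum $R=y(f-1)$ has first obstruction $(l,\theta)$ with $\theta$ represented by $h_0$. By Lemma \ref{rho}, there is $\rho\in J_*R_*(A_{n-l})$ represented by $b$.

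For Theorem \ref{main} we may assume $n_\ell\ge p^3+p^2$. Take the largest $q$ satisfying \eqref{range}. Then $f\ge2$, $l\ge2$ and $n_\ell<p^2q$. Put $k=\lfloor(q-1)/(p+1)\rfloor$. Proposition \ref{sparse}(2) shows that $\rho^k\theta\ne0$, and Proposition \ref{criterion} gives
$$\nil(G_n')_{(p)}\ge k+1\ge\frac{q}{p+1}>\frac{n_\ell}{p^3+p^2}.$$

For Theorem \ref{threshold}(2) take $q=p$. Then \eqref{range} is the hypothesis, and $l\ge2$ since $p\ge5$. Here $R=S^0_{(p)}$, and up to units $\theta=\alpha_1$ and $\rho=\beta_1$. Toda \cite{To1} proved that $\alpha_1\beta_1^{p-1}\ne0$ (see also \cite[\S4.4]{Ra}). Hence $\nil(G_n')_{(p)}\ge p$ by Proposition \ref{criterion}.

\subsection{The case of $\SU(n)$ and $\Sp(n)$ at the prime $2$}

We may assume $n\ge14$. Let $q=2^f$ be the largest power of $2$ with $2(q-1)\le n$. Then $f\ge3$ and $n\le4q-3$. By Lemma \ref{theta}, the first obstruction $(l,\theta)$ of $R=y(f-1)$ has $l$ odd and $2\le l\le n/2$. By Lemma \ref{cells}(3), the element $\theta$ lies in $J_*R_*(A_{n-l})$. So Proposition \ref{criterion} shows that the class is at least $k$ whenever $\theta^k\ne0$ and $k\ge1$.

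In the notation of Proposition \ref{sparse}(1), the value of $\omega+s$ is $3$ for $h_1$, and $5$ for both $h_0h_1$ and $h_2$. Hence $\theta^k\ne0$ if $\K=\C$ and $3k\le q+1$, or if $\K=\HH$ and $5k\le q+1$. Therefore
$$\nil\SU(n)_{(2)}\ge\Bigl\lfloor\frac{q+1}3\Bigr\rfloor\ge\Bigl\lfloor\frac n{12}\Bigr\rfloor,\qquad\nil\Sp(n)_{(2)}\ge\Bigl\lfloor\frac{q+1}5\Bigr\rfloor\ge\Bigl\lfloor\frac{2n}{40}\Bigr\rfloor.$$

\subsection{The remaining groups}

We use repeatedly that if a loop map $X\to X'$ has a left homotopy inverse, then $[A,X]$ is a subgroup of $[A,X']$, and so $\nil X\le\nil X'$.

Let $G$ be a compact connected Lie group. For Theorem \ref{main} we may assume $n_\ell\ge5p^3\ge40$. The universal cover of $G$ has a simple factor $H$ with the same $n_\ell$. The map $[A,H_{(p)}]\to[A,G_{(p)}]$ is injective for simply connected $A$, in particular for smash powers of $H$. So we may assume $G=H$. Since $n_\ell\ge40$, this group is not exceptional, and only the spinor groups remain.

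If $p=2$, their homology has $2$-torsion in this range, so the class is infinite by Theorem \ref{HR}. If $p$ is odd, then $\Spin(2n+1)_{(p)}\simeq\Sp(n)_{(p)}$ as loop spaces \cite{F}. Moreover the inclusion $\Spin(2n-1)\to\Spin(2n)$ has a $p$-local left homotopy inverse \cite{Ha}, and the two groups have the same $n_\ell$. This completes the proofs of Theorem \ref{main} and Theorem \ref{threshold}(2).

\begin{proof}[Proof of Corollary \ref{loop}]
Let $X$ be a connected finite loop space. We may assume $n_\ell\ge40$. By the classification of $2$-compact groups \cite{AG}, there is an equivalence of loop spaces $X^\wedge_2\simeq G^\wedge_2\times\mathrm{DI}(4)^s$ for some compact connected Lie group $G$. The type of $\mathrm{DI}(4)$ is $4,6,14$, so $G$ has the same $n_\ell$ as $X$. For a finite complex $A$, the groups $[A,G_{(2)}]$ and $[A,G^\wedge_2]$ are the localization and the completion of the finitely generated nilpotent group $[A,G]$. The former therefore injects into the latter. Hence
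$$\nil X\ge\nil X^\wedge_2\ge\nil G^\wedge_2\ge\nil G_{(2)}\ge\lfloor n_\ell/40\rfloor.\qedhere$$
\end{proof}

\subsection{The case of rank at most $p(p-1)/3$}

It remains to prove Theorem \ref{threshold}(1). At odd primes the inclusion $\Sp(n)\to\SU(2n)$ has a left homotopy inverse \cite{Ha}. Together with \cite{F}, this reduces us to $G=\SU(n)$ with $p\ge5$ and $3n\le p(p-1)$. We localize at $p$ and put $A=\Sigma\C P^{n-1}$. As in \cite{B,K}, we lift Samelson products to the homotopy fiber of the stabilization map.

\begin{lemma}
\label{four}
The Samelson product $\langle a,\langle a,\langle a,a\rangle\rangle\rangle\colon A^{\wedge4}\to G$ is trivial.
\end{lemma}

\begin{proof}
Let $F\simeq\Omega(\SU(\infty)/G)$ be the group of paths in $\SU(\infty)$ which start at $1$ and end in $G$. It is the homotopy fiber of $G\to\SU(\infty)$. The group $\pi_iF$ is finite for odd $i$. We claim that it is torsion free for even $i\le8n-4$.

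By \cite[Theorem 13.4]{To2}, the group $\pi_{2j+1+t}(S^{2j+1})$ vanishes for even $t$ with
$$0<t<\min\{2p(p-1)-2,\ 2(j+1)(p-1)-2\}.$$
For $j\ge n$, our assumptions show that this minimum exceeds $6n-4$. So $\pi_{i+1}(S^{2j+1})$ is torsion free for $j\ge n$ and even $i\le8n-4$, while $\pi_{i+2}(S^{2j+1})$ is finite. The claim follows by induction on $j$ from the exact sequences of the fibrations
$$\SU(j)/G\to\SU(j+1)/G\to S^{2j+1}.$$

The cells of $A^{\wedge3}$ other than the base point have odd dimension, so $[A^{\wedge3},F]$ is finite. The cells of $A^{\wedge4}$ have even dimension at most $8n-4$. So $[A^{\wedge4},F]$ is torsion free, by the same induction applied to its skeleta.

Since $\SU(\infty)$ is homotopy commutative, $\langle a,\langle a,a\rangle\rangle$ has a lift $\gamma\colon A^{\wedge3}\to F$. The pointwise commutator $c\colon G\wedge F\to F$ covers the commutator of $G$, so $c(a\wedge\gamma)$ is a lift of the fourfold product. Now $\gamma\mapsto c(a\wedge\gamma)$ is a homomorphism $[A^{\wedge3},F]\to[A^{\wedge4},F]$, as one sees by using the suspension coordinate of $A^{\wedge3}$. It maps a finite group to a torsion free group, so it is zero.
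\end{proof}

We pass from $A$ to $G$ by a reduction of the kind used in \cite{KK,Th}. Let $\nu\colon A\times\cdots\times A\to G$ be the product of $n-1$ copies of $a$.

\begin{lemma}
\label{section}
The map $\Sigma\nu$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
By \cite{MNT}, there is a splitting $A\simeq B_1\vee\cdots\vee B_{p-1}$, in which the cells are sorted by their dimensions modulo $2(p-1)$. The rank $r_i$ of $H_*B_i$ is less than $p$, and $\sum r_i=n-1$. Take integers $0\le k_i\le r_i$, not all zero. The splitting of the suspension of a product gives a map from
$$Z=\Sigma B_1^{\wedge k_1}\wedge\cdots\wedge B_{p-1}^{\wedge k_{p-1}}$$
to the source of $\Sigma\nu$, whose composite with $\Sigma\nu$ induces the Pontryagin product in homology. Since $k_i<p$, we can average the permutations of like smash factors to get a self-map of $Z$ which is idempotent in homology. Its telescope is a retract of $Z$. By (c), the homology of this retract maps isomorphically onto the suspension of $\bigotimes_i\Lambda^{k_i}(H_*B_i)\subset H_*G$. The wedge of these retracts over all $(k_1,\ldots,k_{p-1})$ thus maps to $\Sigma G$ by a homotopy equivalence which factors through $\Sigma\nu$.
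\end{proof}

Let $T$ be the product of $4(n-1)$ copies of $A$. Consider the subgroup of $[T,G]$ generated by the composites of $a$ with the projections $T\to A$. By Lemma \ref{four}, all fourfold commutators $[g_1,[g_2,[g_3,g_4]]]$ of these generators vanish, so the subgroup is nilpotent of class at most $3$. It contains the four components of $\nu^{\times4}\colon T\to G^4$. Hence the fourfold commutator map $G^4\to G$ becomes trivial after composition with $\nu^{\times4}$.

By Lemma \ref{section} and the splitting of the suspension of a product, $\Sigma\nu^{\times4}$ has a right homotopy inverse. Since $[-,G]\cong[\Sigma-,BG]$, composition with $\nu^{\times4}$ is injective on $[G^4,G]$. So the fourfold commutator map is trivial, and $\nil G\le3$. This proves Theorem \ref{threshold}(1).

\end{document}
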